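\documentclass[12pt,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry,enumitem,hyperref}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\ve}{\varepsilon}
\newcommand{\n}[1]{\Vert #1\Vert}
\newcommand{\lra}[1]{\langle #1\rangle}

\begin{document}

\title[Almost sure well-posedness of the Boltzmann equation]{Almost Sure Well-posedness of the Hard-sphere Boltzmann Equation at Every Positive Regularity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The hard-sphere Boltzmann equation is known to be ill-posed in $L^2_vH^s_x$ for $s<1$, and it is scaling-supercritical for $s<\frac12$. We prove that this ill-posedness is exceptional for every $s>0$. Given any nonnegative datum $f_0$ in a Gaussian-weighted $L^2_vH^s_x$ space, the Cauchy problem with datum $f_0(x-Bv,v)$ is locally well-posed for almost every small symmetric matrix $B$, although this shear changes neither the regularity nor the integrability of $f_0$. The solution stays in $H^s_x$, has bounded density at almost every time, and is unique among DiPerna--Lions solutions. The solution map is H\"older continuous in probability at the top regularity. For small data, the solution is global and scatters with high probability. The density bound can fail for every $B$ when $s=0$.
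\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper concerns the Cauchy problem for a gas of hard spheres,
\begin{equation}\label{eq:B}
\left\{
\begin{aligned}
(\partial_t+v\cdot\nabla_x)f&=Q^+(f,f)-fA[f],\\
f(0,x,v)&=f^{\mathrm{in}}(x,v),
\end{aligned}
\right.
\end{equation}
where $f\ge0$ and $(x,v)\in\R^3\times\R^3$. The gain term and the collision frequency are
\begin{align*}
Q^+(f,g)(v)&=\int_{\R^3}\int_{\mathbb S^2}f(v^*)g(u^*)|(u-v)\cdot\omega|\,d\omega\,du,\\
A[g](v)&=2\pi\int_{\R^3}|u-v|g(u)\,du,
\end{align*}
with $v^*=v-[(v-u)\cdot\omega]\omega$ and $u^*=u+[(v-u)\cdot\omega]\omega$.

DiPerna and Lions \cite{DL89} constructed global renormalized solutions for large data, leaving open their uniqueness and the local conservation of momentum and energy. The recent preprints \cite{OAI26} construct a periodic datum with two distinct solutions. It is therefore natural to ask how rough a datum can be and still determine its evolution.

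In the Sobolev scale, T.~Chen, Denlinger and Pavlovi\'c \cite{CDP19} proved local well-posedness in weighted $L^2_vH^s_x$ for $s>1$. Following \cite{CH24,CSZ24}, X.~Chen, Guo, Shen and Zhang \cite{CGSZ26} showed that the hard-sphere solution map is not uniformly continuous for any $0\le s<1$. The same threshold occurs near equilibrium \cite{CSZ26}. There are also results for small data in scaling-critical norms, for various kernels \cite{Ars11,CDP21,CSZ23,HJKL24}, and a local theory for a class of singular data \cite{Qi26}. The critical index is $s=\frac12$. We know of no earlier well-posedness theory for \eqref{eq:B} in the Sobolev spaces below it.

The mechanism in \cite{CGSZ26} is a large family of thin tubes passing through one point. The purpose of this paper is to show that every such mechanism is exceptional. An arbitrarily small random deformation with six parameters restores well-posedness in the whole range $0<s<1$, whatever the datum.

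For a real symmetric $3\times3$ matrix $B$, we set
\[
f_0^B(x,v)=f_0(x-Bv,v).
\]
This is a canonical transformation of phase space. It preserves mass, momentum, energy, entropy, every $L^p_{x,v}$ norm, and every velocity-weighted $L^2_vH^s_x$ norm. For $0<\ve\le\frac14$, let $\PP$ be normalized Lebesgue measure on the symmetric matrices of operator norm at most $\ve$. We measure data by
\[
\n{f_0}_{X^s}=\n{e^{|x|^2+|v|^2}f_0}_{L^2_vH^s_x}.
\]
A \emph{mild solution} on $[0,T)$ is a function $f\ge0$ such that, along almost every characteristic, both collision terms are locally integrable on $[0,T)$ and the integrated form of \eqref{eq:B} holds. We call it \emph{admissible} if
\[
\iint\lra v^2f(t)\,dx\,dv\le\iint\lra v^2f^{\mathrm{in}}\,dx\,dv\qquad\text{for almost every }t.
\]
The renormalized solutions constructed in \cite{DL89} are admissible mild solutions.

\begin{theorem}\label{thm:main}
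Let $0<s<1$. There are $C,\alpha,\nu>0$, depending only on $s$, with the following property. For every $0\le f_0\in X^s$ and $T\in(0,\infty]$, there is a set $\Omega_T(f_0)$ with
\begin{equation}\label{eq:prob}
\PP(\Omega_T(f_0))\ge1-C\ve^{-1}\min\{T,1\}^{\nu}\n{f_0}_{X^s}
\end{equation}
such that the following statements hold for $B\in\Omega_T(f_0)$.
\begin{enumerate}[label=\textup{(\arabic*)},leftmargin=*]
\item \textup{(Existence.)} Equation \eqref{eq:B} with datum $f_0^B$ has a mild solution satisfying
\[
e^{|v|^2/48}f\in C([0,T);L^2_vH^s_x)\cap L^1_{\mathrm{loc}}([0,T);L^\infty_xL^1_v).
\]
It obeys the local and global conservation laws of mass, momentum and energy. If $T=\infty$, then $f(t,x+tv,v)$ converges in $L^1_{x,v}$ as $t\to\infty$.
\item \textup{(Uniqueness.)} Every admissible mild solution with datum $f_0^B$ equals $f$ on $[0,T)$.
\item \textup{(Continuity.)} Let $T<\infty$ and $\eta>0$, and let $f_0,f_0'\ge0$ have $X^s$ norms at most $E$. For all $B\in\Omega_T(f_0)\cap\Omega_T(f_0')$ outside a set of probability at most $\eta$, the two solutions satisfy
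\begin{equation}\label{eq:holder}
\sup_{t<T}\n{e^{|v|^2/48}(f-f')(t)}_{L^2_vH^s_x}\le C(s,\ve,T,E,\eta)\,\n{f_0-f_0'}_{X^s}^{\alpha}.
\end{equation}
\end{enumerate}
In particular, almost every $B$ belongs to $\Omega_T(f_0)$ for some $T>0$.
\end{theorem}

The restriction $s>0$ cannot be removed from this statement.

\begin{theorem}\label{thm:endpoint}
There is a compactly supported $0\le f_0\in X^0$ such that, for every $B$ and every $T>0$, no mild solution with datum $f_0^B$ satisfies $\lra vf\in L^1(0,T;L^\infty_xL^1_v)$.
\end{theorem}

\begin{remark}
The pairs of data in \cite{CGSZ26} are supported in a fixed compact set. Their distance in $X^s$ tends to zero, while the solutions separate in $L^2_vH^s_x$ in vanishing time. Estimate \eqref{eq:holder} excludes this behavior for most $B$. The exceptional set depends on the pair of data, as in the probabilistic continuity of Burq and Tzvetkov \cite{BT14}.
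\end{remark}

\begin{remark}
Using random data to pass a deterministic threshold goes back to Bourgain \cite{Bou96} and Burq and Tzvetkov \cite{BT08}. Their randomizations multiply infinitely many modes by independent random variables. This improves the integrability of the datum and destroys its positivity. The shear $f_0\mapsto f_0^B$ does neither, and all of its gain comes from the geometry of free transport.
\end{remark}

\begin{remark}
We do not settle global regularity for large smooth data. To our knowledge this is open for hard spheres, while blow-up is known for very hard potentials \cite{JSWZZ26}. Theorem \ref{thm:main} says nothing about a prescribed matrix, such as $B=0$. Theorem \ref{thm:endpoint} concerns the density bound and does not decide almost sure uniqueness at $s=0$.
\end{remark}

\subsection{Outline of the Proof}
Write
\[
S(t)\phi(x,v)=\phi(x-tv,v),\qquad \N(f,g)(t)=\int_0^tS(t-r)Q^+(f,g)(r)\,dr.
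\]
As in \cite{IS84,CDP21,CSZ23}, we first solve the gain-only equation and use its solution as a majorant. As in \cite{Bou96}, we separate the free evolution $F=S(t)f_0^B$ from a better remainder $G=\N(F+G,F+G)$. The proof has four parts.

\begin{enumerate}[wide=0pt,label=(\arabic*)]
\item \textbf{A deterministic estimate.} For $a>\frac32$, the gain term maps $L^a_v\times L^a_v$ to $L^\infty_v$ locally. Hence $\N(f,\cdot)$ is bounded on $L^1_tL^\infty_xL^a_v$ if the averages of $\n f_{L^a_v}$ over balls of radius $L$ grow more slowly than $L^{-1}$. This Morrey bound must hold at \emph{all} times. See Section \ref{sec:det}.

\item \textbf{Random geometry.} The density of $F$ is a projection of $f_0$ from $\R^6$ to $\R^3$. Averaging in $B$ gains $\frac32$ derivatives, by the Fourier argument familiar from projection theorems and $k$-plane transforms \cite{Fal80,PS00}. This controls almost every time. To control all times, we use that two tubes of radius $L$ with velocities $v_1,v_2$ meet with probability $O((L/\ve|v_1-v_2|)^2)$. See Section \ref{sec:linear}.

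\item \textbf{The first collision.} Neither factor of $\N(F,F)$ need belong to $L^\infty_xL^a_v$. Moreover, particles with close velocities are hardly separated by the shear. Their collisions, however, change the velocity only slightly. The scattered particles therefore stay near their free trajectories, and we count them using the free density at the \emph{time of observation}. This is the key estimate of the paper. See Section \ref{sec:first}.

\item \textbf{The loss term.} In Section \ref{sec:construct}, the Kaniel--Shinbrot scheme \cite{KS78} yields the solution, and a comparison estimate shows that $A[f]$ has almost $s$ derivatives in $L^\infty_x$. In Section \ref{sec:sobolev}, interpolation with velocity averaging gives $A[f]$ more than $s$ derivatives in $L^{6/s}_x$. This rules out the mechanism of \cite{CGSZ26} and proves \eqref{eq:holder}.
\end{enumerate}

\section{Space-time Collision Estimates in Weighted Morrey Norms}\label{sec:det}

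\noindent\textbf{Parameter selection.}
Given $s\in(0,1)$, we set
\[
\sigma=\frac{s(1-s)}{24},\qquad \frac1p=\frac12-\frac\sigma3,
\]
so that $2<p<3$ and $H^\sigma(\R^3)\subset L^p(\R^3)$. For $a\in(\frac32,\frac85]$ with conjugate exponent $a'$, put
\[
\kappa=\frac2a-1,\qquad\gamma=\frac6{pa'}.
\]
As $a\to\frac32$, we have $\gamma\to\frac2p<1$ and $3\kappa\to1$. We fix $a$ so close to $\frac32$ that
\begin{equation}\label{eq:param}
\frac23<\frac2p<\gamma<3\kappa<1.
\end{equation}
Note that $\kappa+\frac1{a'}=\frac1a$. Finally, set
\[
\nu=\frac{1-\gamma}2,\qquad\theta=\min\{T,1\}^\nu.
\]
In Sections \ref{sec:det}--\ref{sec:construct}, implicit constants depend only on $s$.

\medskip
The variable $z=(x-tv,v)\in\R^6$ is constant along characteristics. For $q\in\mathbb Z^6$, let $1_q$ be the indicator of $\{z\in q+[0,1)^6\}$. For fixed $(t,x)$, the corresponding velocities lie in a cube of side $\ell_t=\min\{1,1/t\}$. Define
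\begin{align*}
\mathsf M(f;t)&=\sup_{x_0\in\R^3,\ 0<L\le1}L^{\gamma-\frac3a}\n{f(t)}_{L^a(\mathbb B(x_0,L)\times\R^3)},\\
\mathsf Z(f;t)&=\n{f(t)}_{L^\infty_xL^a_v},
\end{align*}
where $\mathbb B(x_0,L)$ denotes a ball. For $j=1,2,3$, we write $f_q=e^{j|z|^2/12}1_qf$ and set
\begin{align*}
\n f_{M_j}&=\sum_q\sup_{t<T}\lra t^{-\frac34}\mathsf M(f_q;t),\\
\n f_{Z_j}&=\sum_q\int_0^T\lra t^{-\frac32}\mathsf Z(f_q;t)\,dt,\\
\n f_{Y_j}&=\n f_{M_j}+\theta^{-1}\n f_{Z_j},\\
\n f_{R_j}&=\int_0^T\lra t^{-1}\n{e^{j|z|^2/12}f(t)}_{L^\infty_xL^1_v}\,dt.
\end{align*}
These norms are monotone in $|f|$ and in $j$, and they pass to increasing limits.

We record three elementary facts. H\"older's inequality on cubes of side $\ell_t$ gives
\begin{equation}\label{eq:RY}
\n f_{R_j}\lesssim\n f_{Z_j}\le\theta\n f_{Y_j}.
\end{equation}
With $f^h(t,x,v)=f(t,x+h,v)$, we have
\begin{equation}\label{eq:shift}
\n{\lra zf^h}_{W_j}\lesssim\n f_{W_{j+1}},\qquad W\in\{M,Y,R\},\quad j=1,2,\quad|h|\le1.
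\end{equation}
Finally, $|z(t,x,v)-z(t,x,u)|=\lra t|v-u|$, so that along almost every characteristic
\begin{equation}\label{eq:depth}
\int_0^TA[|f|]\,dt\lesssim\lra z\n f_{R_1}.
\end{equation}

The Gaussian weight gives the gain term a convolution structure. In the representation \eqref{eq:carleman}, the incoming velocities satisfy $(v_1-v)\cdot(v_2-v)=0$. The corresponding points $z_1,z_2,z$ then satisfy
\[
|z_1|^2+|z_2|^2=|z|^2+|z_1+z_2-z|^2.
\]
Consequently, for $f,g\ge0$,
\begin{equation}\label{eq:conv}
\N(f,g)_q\lesssim\sum_{q_1,q_2}e^{-|q_1+q_2-q|^2/24}\,1_q\,\N(f_{q_1},g_{q_2}).
\end{equation}
For this reason, the next estimate loses no weight.

\begin{proposition}\label{prop:bilinear}
For $f,g\ge0$ and $j=1,2,3$,
\begin{equation}\label{eq:bilinear}
\n{\N(f,g)}_{Y_j}\lesssim\theta\n f_{M_j}\n g_{Y_j}.
\end{equation}
\end{proposition}

\begin{proof}
By \eqref{eq:conv}, it suffices to estimate $I=1_q\N(f_{q_1},g_{q_2})$ uniformly in the three cubes. The collision estimate \eqref{eq:Linfty} gives
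\begin{equation}\label{eq:source}
Q^+(f_{q_1},g_{q_2})(r,y,v)\lesssim\n{f_{q_1}(r,y)}_{L^a_v}\,\mathsf Z(g_{q_2};r).
\end{equation}
Put $b(r)=\mathsf M(f_{q_1};r)\mathsf Z(g_{q_2};r)$.

\textbf{The $Z$ estimate.}
Fix $(t,x)$ and let $\tau=t-r$. As $v$ ranges over a cube of side $\ell_t$, the point $y=x-\tau v$ stays in a ball of radius $\tau\ell_t\le1$. Changing variables from $v$ to $y$ in \eqref{eq:source}, we obtain
\[
\mathsf Z(I;t)\lesssim\lra t^{\gamma-\frac3a}\int_0^t(t-r)^{-\gamma}b(r)\,dr.
\]
Since $\gamma<1$ and $\frac3a\ge\frac{15}8$,
\[
\int_r^T\lra t^{\gamma-\frac3a-\frac32}(t-r)^{-\gamma}\,dt\lesssim\theta^2\lra r^{-\frac12-\frac3a}\le\theta^2\lra r^{-\frac94}.
\]
Summing over the cubes yields $\n{\N(f,g)}_{Z_j}\lesssim\theta^2\n f_{M_j}\n g_{Z_j}$.

\textbf{The $M$ estimate.}
When $x$ ranges over a ball of radius $L\le1$, the velocities in the support of $1_q$ lie in one fixed set of measure $O(\lra t^{-3})$. For each such velocity, $x-\tau v$ ranges over a ball of radius $L$. Hence
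\[
\mathsf M(I;t)\lesssim\lra t^{-\frac3a}\int_0^tb(r)\,dr\le\lra t^{\frac34}\int_0^T\lra r^{-\frac94}b(r)\,dr.
\]
Thus $\n{\N(f,g)}_{M_j}\lesssim\n f_{M_j}\n g_{Z_j}$. Since $\n g_{Z_j}\le\theta\n g_{Y_j}$, the two estimates prove \eqref{eq:bilinear}.
\end{proof}

\section{Probabilistic Estimates for the Free Evolution}\label{sec:prob}

For $\phi\ge0$, we define
\[
F_\phi=\lra zS(t)\phi^B,\qquad\n\phi_*=\ve^{-1}\n{e^{\frac34(|x|^2+|v|^2)}\phi}_{L^2_vH^\sigma_x}.
\]
The goal of this section is the following proposition.

\begin{proposition}\label{prop:random}
For $\phi,\phi'\ge0$,
\begin{align}
\E\n{F_\phi}_{M_3}&\lesssim\n\phi_*,\qquad\E\n{F_\phi}_{R_3}\lesssim\theta\n\phi_*,\label{eq:randlin}\\
\E\n{\N(F_\phi,F_{\phi'})}_{Y_3}&\lesssim\theta\n\phi_*\n{\phi'}_*.\label{eq:randquad}
\end{align}
\end{proposition}

Until its proof, $\psi,\psi'\ge0$ are functions whose velocity supports lie in unit cubes $c,c'$. We abbreviate $\n\psi=\n\psi_{L^2_vH^\sigma_x}$ and write
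\[
F=S(t)\psi^B,\qquad\rho(t)=\n{F(t)}_{L^\infty_xL^1_v},\qquad n(v)=\n{\psi(\cdot,v)}_{L^p_x},
\]
with similar primed notation. The Sobolev inequality gives $\n n_{L^2}\lesssim\n\psi$.

\subsection{Geometric Estimates for the Random Shear}\label{sec:linear}

\begin{lemma}[Transversality]
Let $\Psi\ge0$, $L>0$ and $y,k\in\R^3$ with $k\ne0$. Then
\begin{align}
\E\int_\R\Psi((t+B)k)\,dt&\lesssim\ve^{-2}|k|^{-3}\int_{\R^3}\Psi,\label{eq:trans1}\\
\PP\Big(\inf_{t\in\R}|y+(t+B)k|\le L\Big)&\lesssim\Big(\frac L{\ve|k|}\Big)^2.\label{eq:trans2}
\end{align}
\end{lemma}

\begin{proof}
The law of $B$ is invariant under orthogonal conjugation, so we may take $k=|k|e_3$. Then $(t+B)k=|k|(B_{13},B_{23},t+B_{33})$. The pair $(B_{13},B_{23})$ has density $O(\ve^{-2})$, and both estimates follow.
\end{proof}

We also use the following form of velocity averaging \cite{GLPS88}. For $\xi\ne0$ and any $v_0\in\R^3$,
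\begin{equation}\label{eq:trace}
\int_\R\Big|\int e^{-it\xi\cdot v}g(v)\,dv\Big|^2dt\lesssim|\xi|^{-1}\n{\lra{v-v_0}^2g}_{L^2}^2.
\end{equation}
It follows from Plancherel's theorem in the direction of $\xi$ and the Cauchy--Schwarz inequality on the orthogonal planes.

\begin{lemma}[Density, pair and Morrey bounds]\label{lem:free}
Let
\[
P(t)=\iint|v_1-v_2|^{\frac6p}\n{F(t,\cdot,v_1)F'(t,\cdot,v_2)}_{L^p_x}^2\,dv_1\,dv_2.
\]
Uniformly in $c$ and $c'$, we have
\begin{align}
\E\n\rho_{L^2(\R)}^2&\lesssim\ve^{-2}\n\psi^2,\label{eq:density}\\
\E\n P_{L^{p/2}(\R)}&\lesssim\ve^{-2}\n\psi^2\n{\psi'}^2,\label{eq:pair}\\
\E\sup_{t\in\R}\mathsf M(F;t)&\lesssim\ve^{-1}\n\psi.\label{eq:morrey}
\end{align}
\end{lemma}

\begin{proof}
\textbf{1. Proof of \eqref{eq:density}.}
Since $B$ is symmetric, the Fourier transform of $\int F\,dv$ is $\widehat\psi(\xi,(t+B)\xi)$. We use \eqref{eq:trans1} for $|\xi|\ge1$ and \eqref{eq:trace} for $|\xi|\le1$ to get
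\[
\E\int_\R|\widehat\psi(\xi,(t+B)\xi)|^2dt\lesssim\ve^{-2}|\xi|^{-1}\lra\xi^{-2}\n{\widehat\psi(\xi,\cdot)}_{L^2}^2.
\]
As $\sigma>0$, the function $|\xi|^{-1}\lra\xi^{-2-2\sigma}$ is integrable. Fourier inversion and the Cauchy--Schwarz inequality give \eqref{eq:density}.

\textbf{2. Proof of \eqref{eq:pair}.}
We have $\n{F(t,\cdot,v_1)F'(t,\cdot,v_2)}_{L^p_x}^p=\Psi((t+B)(v_1-v_2))$, where
\[
\Psi(y)=\int\psi(x,v_1)^p\psi'(x+y,v_2)^p\,dx,\qquad\int\Psi=n(v_1)^pn'(v_2)^p.
\]
By the inequalities of Minkowski and Jensen, followed by \eqref{eq:trans1},
\begin{align*}
\E\n P_{L^{p/2}}&\le\iint|v_1-v_2|^{\frac6p}\Big(\E\int_\R\Psi((t+B)(v_1-v_2))\,dt\Big)^{\frac2p}dv_1\,dv_2\\
&\lesssim\ve^{-\frac4p}\n n_{L^2}^2\n{n'}_{L^2}^2.
\end{align*}

\textbf{3. Proof of \eqref{eq:morrey}.}
Let $n_L(v)=\n{F(t,\cdot,v)}_{L^p(\mathbb B(x_0,L))}$. If two particles lie in the same ball of radius $L$, their distance is at most $2L$. Therefore $\sup_{t,x_0}n_L(v_1)^pn_L(v_2)^p$ is bounded by
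\[
\iint\psi(y_1,v_1)^p\psi(y_2,v_2)^p\,1_{\{\inf_t|y_1-y_2+(t+B)(v_1-v_2)|\le2L\}}\,dy_1\,dy_2.
\]
We apply \eqref{eq:trans2} and Jensen's inequality, using $a<p$, to obtain
\[
\E\sup_{t,x_0}\n{n_L}_{L^a}^{2a}\lesssim\Big(\frac L\ve\Big)^{\frac{2a}p}\iint_{c\times c}\frac{n(v_1)^an(v_2)^a}{|v_1-v_2|^{2a/p}}\,dv_1\,dv_2.
\]
The kernel belongs locally to $L^{1/(2-a)}$, because $\frac2p<3\kappa$. By Young's inequality, the double integral is $O(\n n_{L^2}^{2a})$. H\"older's inequality in $x$ now gives
\[
\E\sup_{t,x_0}L^{\gamma-\frac3a}\n{F(t)}_{L^a(\mathbb B(x_0,L)\times\R^3)}\lesssim\ve^{-\frac1p}L^{\gamma-\frac2p}\n\psi.
\]
Since $\gamma>\frac2p$, we may sum over dyadic $L\le1$.
\end{proof}

\subsection{Analysis of $\N(F,F')$}\label{sec:first}
The next lemma is deterministic.

\begin{lemma}\label{lem:first}
Let $d=1+\operatorname{dist}(c,c')$ and
\[
\Gamma=d^3\big(\n\rho_{L^2}\n{\rho'}_{L^2}\big)^\kappa\n P_{L^{p/2}}^{1/a'}.
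\]
Then
\[
\sup_{t<T}\lra t^{-\frac34}\mathsf M(\N(F,F');t)+\theta^{-1}\int_0^T\lra t^{-\frac32}\mathsf Z(\N(F,F');t)\,dt\lesssim\theta\,\Gamma.
\]
\end{lemma}

\begin{proof}
Fix $r<t$, and write $\tau=t-r$ and $k=v_1-v_2$. By \eqref{eq:local},
\[
Q^+(F,F')(r,x-\tau v,v)\lesssim\n\Phi_{L^a_{v_1,v_2}},
\]
where
\[
\Phi=F(r,x-\tau v,v_1)F'(r,x-\tau v,v_2)\,1_{\{|v-v_1|\le6|k|\}}.
\]
On the support of $\Phi$ we have $|k|\lesssim d$.

\textbf{The $Z$ estimate.}
Fix $x$. In the variables $(v,v_1,v_2)$, H\"older's inequality gives
\begin{equation}\label{eq:interp}
\n\Phi_{L^a}\le\Big(\int|k|^{-\frac\gamma\kappa}\Phi\Big)^\kappa\Big(\int|k|^{\frac6p}\Phi^2\Big)^{\frac1{a'}}.
\end{equation}
In the first integral, we bound $|k|^{-1}$ by $6|v-v_1|^{-1}$ and integrate in $v_2$. We then substitute $v=v_1+y$. Since $F$ is a free solution,
\[
F(r,x-\tau y-\tau v_1,v_1)=F(t,x-\tau y,v_1).
\]
The $v_1$ integral is therefore a density at time $t$. Using $\gamma<3\kappa$, we find
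\[
\int|k|^{-\frac\gamma\kappa}\Phi\lesssim\rho(t)\rho'(r)\int_{|y|\lesssim d}|y|^{-\frac\gamma\kappa}dy\lesssim d^3\rho(t)\rho'(r).
\]
In the second integral, we apply H\"older's inequality in $v$ and change variables to $x-\tau v$. This bounds it by $Cd^3\tau^{-6/p}P(r)$. Inserting both bounds into \eqref{eq:interp} yields
\begin{equation}\label{eq:firstZ}
\mathsf Z(\N(F,F');t)\lesssim d^3\int_0^t(t-r)^{-\gamma}\big(\rho(t)\rho'(r)\big)^\kappa P(r)^{\frac1{a'}}\,dr.
\end{equation}

\textbf{The $M$ estimate.}
We now integrate also over $x\in\mathbb B(x_0,L)$. Integrating first in $v_1$ and $v_2$ gives
\[
\int\Phi\lesssim d^3L^3\rho(r)\rho'(r).
\]
For $\Phi^2$, we first use H\"older's inequality in $x$. The $v$ integral then contributes $O(|k|^3)=O(d^3|k|^{6/p})$. Hence
\[
\int\Phi^2\lesssim d^3L^{3-\frac6p}P(r).
\]
We have $\n\Phi_{L^a}\le(\int\Phi)^\kappa(\int\Phi^2)^{1/a'}$ and $3\kappa+(3-\frac6p)\frac1{a'}=\frac3a-\gamma$. It follows that
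\begin{equation}\label{eq:firstM}
\mathsf M(\N(F,F');t)\lesssim d^3\int_0^t\big(\rho(r)\rho'(r)\big)^\kappa P(r)^{\frac1{a'}}\,dr.
\end{equation}

\textbf{Time integration.}
Let $\lambda=1-\kappa-\frac\gamma3$. By \eqref{eq:param}, $\frac13<\lambda<\frac59$. We apply H\"older's inequality in $r$ to \eqref{eq:firstM}, and to \eqref{eq:firstZ} with $t-r$ fixed. For every $t>0$, this gives
\[
\mathsf M(\N(F,F');t)\lesssim t^\lambda\Gamma,\qquad\int_0^t\mathsf Z(\N(F,F');r)\,dr\lesssim t^{1-\gamma+\lambda}\Gamma.
\]
Since $\nu<\lambda<\frac34$ and $2\nu<1-\gamma+\lambda<1$, the lemma follows after a dyadic decomposition of $\{t\ge1\}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:random}]
For $q\in\mathbb Z^6$, let $\psi_q$ be the restriction of $e^{\frac34(|x|^2+|v|^2)}\phi$ to the velocity cube determined by $q$. Since $|(x-Bv,v)|\ge\frac34|(x,v)|$ and $\frac{27}{64}-\frac14>\frac1{10}$, we have, for $j=3$,
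\[
(F_\phi)_q\lesssim e^{-|q|^2/10}S(t)\psi_q^B,\qquad\ve^{-1}\n{\psi_q}\le\n\phi_*.
\]
Estimate \eqref{eq:randlin} follows by summing \eqref{eq:morrey} and \eqref{eq:density}, because $\n{\lra t^{-1}}_{L^2(0,T)}\lesssim\theta$. As $\kappa+\frac1{a'}<1$, H\"older's inequality and Lemma \ref{lem:free} give $\E\Gamma\lesssim d^3\ve^{-2}\n\psi\n{\psi'}$. We insert Lemma \ref{lem:first} into \eqref{eq:conv}. The Gaussian factors absorb $d^3$, and we obtain \eqref{eq:randquad}.
\end{proof}

\section{Construction and Stability via a Monotone Scheme}\label{sec:construct}

Let $c_0>0$ be a small constant depending only on $s$. We say that $B$ is \emph{good} for $f_0$ if
\begin{equation}\label{eq:good}
\theta\n{F_{f_0}}_{M_3}+\theta\n{\N(F_{f_0},F_{f_0})}_{Y_3}+\n{F_{f_0}}_{R_3}\le c_0.
\end{equation}
We write $\D=\partial_t+v\cdot\nabla_x$. Relations involving $\D$ are understood along almost every characteristic.

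\begin{lemma}[The majorant]\label{lem:majorant}
If $B$ is good for $f_0$, there is $\bar f=S(t)f_0^B+G$ with $G=\N(\bar f,\bar f)\ge0$. The function $U=\lra z\bar f$ satisfies
\begin{equation}\label{eq:small}
\theta\n G_{Y_1}+\theta\n U_{M_1}+\theta\n{\N(U,U)}_{Y_1}+\n U_{R_1}\lesssim c_0.
\end{equation}
The same holds with $(f_0,\bar f,G)$ replaced by $(f_0^h,\bar f^h,G^h)$, for $|h|\le1$.
\end{lemma}

\begin{proof}
Set $G_0=0$, $\bar f_n=S(t)f_0^B+G_n$ and $G_{n+1}=\N(\bar f_n,\bar f_n)$. The sequence is increasing. If $\theta\n{G_n}_{Y_3}\le2c_0$, then \eqref{eq:bilinear} and the symmetry of $Q^+$ give
\[
\theta\n{G_{n+1}}_{Y_3}\le c_0+Cc_0^2\le2c_0.
\]
Hence the limit satisfies $\theta\n G_{Y_3}\le2c_0$. Since $U=F_{f_0}+\lra zG$, estimates \eqref{eq:RY}, \eqref{eq:shift} and \eqref{eq:bilinear} give \eqref{eq:small} with the index $2$ in place of $1$. Another application of \eqref{eq:shift} handles the translates.
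\end{proof}

To compare two solutions, we set $H=F_{|\phi-\phi'|}$ and
\[
\Xi(\phi,\phi')=\n H_{R_3}+\theta\n H_{M_3}+\theta\n{\N(F_\phi+F_{\phi'},H)}_{Y_3}.
\]
Since $\n{|g|}_{H^\sigma}\lesssim\n g_{H^\sigma}$, Proposition \ref{prop:random} implies
\begin{equation}\label{eq:Xi}
\E\,\Xi(\phi,\phi')\lesssim(1+\n\phi_*+\n{\phi'}_*)\n{\phi-\phi'}_*.
\end{equation}

\begin{lemma}[Comparison]\label{lem:compare}
Let $\bar f,\bar f'$ be majorants from Lemma \ref{lem:majorant}, possibly translated, with data $\phi^B,\phi'^B$. Assume that $\N(F_\phi,F_{\phi'})\in Y_1$. Let $g$ be absolutely continuous along characteristics, with $0\le g\le\bar f+\bar f'$, $g(0)=|\phi-\phi'|^B$ and
\begin{equation}\label{eq:diff}
\D g\le Q^+(\bar f+\bar f',g)+\min\{\bar f,\bar f'\}A[g].
\end{equation}
Then $\n g_{R_1}\lesssim\Xi(\phi,\phi')$.
\end{lemma}

\begin{proof}
Let $\T=\N(\bar f+\bar f',\cdot)$ and $V=\min\{U,U'\}$. The majorants are nondecreasing along characteristics. Hence \eqref{eq:depth} and \eqref{eq:diff} give
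\begin{equation}\label{eq:iterate}
g\le H+C\n g_{R_1}V+\T g.
\end{equation}
The operator $\T$ preserves order. By \eqref{eq:bilinear} and \eqref{eq:small}, its norm on $Y_1$ is at most $\frac12$. The same estimates show that
\[
\theta\n{\T H}_{Y_1}\lesssim\Xi(\phi,\phi'),\qquad\T g\le\N(\bar f+\bar f',\bar f+\bar f')\in Y_1.
\]
Thanks to the minimum in $V$, we also have
\[
\T V\le\N(U,U)+\N(U',U'),\qquad\text{so that}\qquad\theta\n{\T V}_{Y_1}\lesssim c_0.
\]
We iterate \eqref{eq:iterate}, sum the geometric series in $Y_1$, and use \eqref{eq:RY}. This gives
\[
\n g_{R_1}\le C\,\Xi(\phi,\phi')+Cc_0\n g_{R_1}.
\]
The last term is finite and can be absorbed.
\end{proof}

\begin{proposition}\label{prop:exist}
If $B$ is good for $f_0$, then \eqref{eq:B} with datum $f_0^B$ has a mild solution $0\le f\le\bar f$ on $[0,T)$. It satisfies the conservation and scattering assertions of Theorem \ref{thm:main}. If $f,f'$ are two such solutions, possibly translated, with data $\phi^B,\phi'^B$, then almost surely
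\begin{equation}\label{eq:stable}
\n{f-f'}_{R_1}\lesssim\Xi(\phi,\phi').
\end{equation}
\end{proposition}

\begin{proof}
Start from $f^-_{(0)}=0$ and $f^+_{(0)}=\bar f$, and solve
\[
\D f^\pm_{(n+1)}+f^\pm_{(n+1)}A[f^\mp_{(n)}]=Q^+(f^\pm_{(n)},f^\pm_{(n)}),\qquad f^\pm_{(n+1)}(0)=f_0^B.
\]
We have $f^+_{(1)}=\bar f$. By induction, the lower sequence increases, the upper sequence decreases, and $f^-_{(n)}\le f^+_{(n)}$. Their limits $f^\pm$ satisfy the limiting equations by dominated convergence. The difference $g=f^+-f^-$ obeys \eqref{eq:diff} with $\bar f'=\bar f$ and has zero datum. Lemma \ref{lem:compare} gives $f^+=f^-$, and this function is the desired solution.

For two solutions, on the set where $f>f'$ we have
\[
\D(f-f')=Q^+(f+f',f-f')-(f-f')A[f]-f'A[f-f'].
\]
The symmetric identity holds where $f'>f$. Thus $g=|f-f'|$ satisfies \eqref{eq:diff}. By \eqref{eq:randquad}, the remaining hypothesis of Lemma \ref{lem:compare} holds almost surely. This proves \eqref{eq:stable}.

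On bounded time intervals, the $M_1$ and $R_1$ bounds in \eqref{eq:small} give
\begin{equation}\label{eq:moments}
\lra z^kf\in L^\infty_tL^1_{x,v}\cap L^1_tL^\infty_xL^1_v\qquad\text{for every }k.
\end{equation}
Both collision terms are therefore integrable against every polynomial in $z$. The conservation laws follow by testing with collision invariants, and $\iint\lra z^2f$ is conserved as well. By \eqref{eq:depth} and its derivation,
\[
\int_0^T\n{Q^+(f,f)}_{L^1_{x,v}}dt=\int_0^T\n{fA[f]}_{L^1_{x,v}}dt\lesssim\n f_{R_1}\sup_{t<T}\iint\lra zf<\infty.
\]
For $T=\infty$, this proves scattering.
\end{proof}

\section{Sobolev Norm Estimates}\label{sec:sobolev}

Let $\Delta_hg=g^h-g$, where $h$ ranges over $\{2^{-n}e_i:n\ge0,\ 1\le i\le3\}$. For $0<\beta<1$, Plancherel's theorem gives
\[
\n g_{H^\beta}^2\sim\n g_{L^2}^2+\sum_h|h|^{-2\beta}\n{\Delta_hg}_{L^2}^2.
\]
Writing $f_0$ as a Gaussian times a function in $L^2_vH^s_x$, we see that
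\[
\ve\n{f_0^h}_*\lesssim\n{f_0}_{X^s},\qquad\ve\n{\Delta_hf_0}_*\lesssim|h|^{s-\sigma}\n{f_0}_{X^s}.
\]
If $\n{f_0}_{X^s}\le E$, it follows from \eqref{eq:Xi} that
\begin{equation}\label{eq:K}
K(f_0):=\sum_h|h|^{2\sigma-s}\,\Xi(f_0,f_0^h)\qquad\text{satisfies}\qquad\E K(f_0)\le C(s,\ve,E).
\end{equation}

We work on a bounded interval $[0,T')\subset[0,T)$. With $m_k=e^{|v|^2/(12k)}$, define
\begin{align*}
N_k(g)&=\n{m_kg}_{L^2_vL^\infty_tL^2_x},\\
N_k^\beta(g)^2&=N_k(g)^2+\sum_h|h|^{-2\beta}N_k(\Delta_hg)^2,\\
\varrho(g)&=\n{m_1g}_{L^1_tL^\infty_xL^1_v}\le\lra{T'}\n g_{R_1},\\
\Lambda(g)&=\sup_v\lra v^{-1}\n{A[g](\cdot,\cdot,v)}_{L^1_tL^{6/s}_x}.
\end{align*}
All of these are invariant under translations in $x$.

\begin{proposition}\label{prop:sobolev}
Let $B$ be good for $f_0$ and $f_0'$, whose $X^s$ norms are at most $E$, and suppose that $K(f_0),K(f_0')\le K$. Then, almost surely,
\[
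N_3^s(f)\lesssim1,\qquad N_4^s(f-f')\lesssim\big(\n{f_0-f_0'}_{X^s}+\varrho(f-f')\big)^{\frac\sigma{s+\sigma}}.
\]
Here and in the proof, the constants depend only on $s,T',E,K$.
\end{proposition}

\begin{proof}
We use two estimates repeatedly. Suppose that $\D|g|\le Q^+(V,|g|)+J$, where $V,J\ge0$, $\varrho(V)\lesssim1$ and $N_k(g)<\infty$. Then \eqref{eq:L2} and Gronwall's inequality give
\begin{equation}\label{eq:energy}
N_k(g)\lesssim\n{m_kg(0)}_{L^2_{x,v}}+\n{m_kJ}_{L^2_vL^1_tL^2_x}.
\end{equation}
Also, the H\"older and Sobolev inequalities in $x$ give
\begin{equation}\label{eq:product}
\n{m_{k+1}gA[g']}_{L^2_vL^1_tL^2_x}\lesssim N_k^{s/2}(g)\Lambda(g').
\end{equation}

\textbf{1. Estimates below the top regularity.}
The iterates in Lemma \ref{lem:majorant} satisfy $\D\bar f_{n+1}\le Q^+(\bar f,\bar f_n)\le Q^+(\bar f,\bar f_{n+1})$. Their $N_1$ norms are finite by induction, and uniformly bounded by \eqref{eq:energy}. Thus $N_1(\bar f)\lesssim1$.

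For the difference $g$ of two solutions, possibly translated, \eqref{eq:diff} and \eqref{eq:energy} now give
\begin{equation}\label{eq:L2diff}
N_2(g)\lesssim\n{m_2g(0)}_{L^2_{x,v}}+\varrho(g).
\end{equation}
We apply this and \eqref{eq:stable} to $f$ and $f^h$, and obtain
\begin{equation}\label{eq:below}
\varrho(\Delta_hf)+N_2(\Delta_hf)\lesssim|h|^{s-2\sigma}.
\end{equation}
In particular, $N_2^{s/2}(f)\lesssim1$.

\textbf{2. Extra regularity of the collision frequency.}
We have
\begin{equation}\label{eq:Dh}
\D\Delta_hf=Q^+(f+f^h,\Delta_hf)-\Delta_hf\,A[f^h]-fA[\Delta_hf].
\end{equation}
By \eqref{eq:below} and \eqref{eq:L2}, $\n{m_3\D\Delta_hf}_{L^1_tL^2_{x,v}}\lesssim|h|^{s-2\sigma}$. Hence $m_3\D f$ is bounded in $L^1_tL^2_vH^{s-3\sigma}_x$. Duhamel's formula and \eqref{eq:trace} then yield
\[
\n{A[f](\cdot,\cdot,v)}_{L^2_tH_x^{s-3\sigma+1/2}}\lesssim\lra v.
\]
Since $\frac{1+s}2\le\min\{1,s+\frac12\}$, it follows that
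\[
\n{A[\Delta_hf](\cdot,\cdot,v)}_{L^1_tL^2_x}\lesssim\lra v|h|^{\frac{1+s}2-3\sigma}.
\]
We interpolate this, with weight $\frac s3$, against the $L^1_tL^\infty_x$ bound supplied by \eqref{eq:below}. By the choice of $\sigma$,
\begin{equation}\label{eq:extra}
\Lambda(\Delta_hf)\lesssim|h|^{s-3\sigma+\frac{s(1-s)}6}=|h|^{s+\sigma}.
\end{equation}

\textbf{3. Propagation of $H^s_x$.}
The second term on the right of \eqref{eq:Dh} has a favorable sign. Thus \eqref{eq:energy}, \eqref{eq:product} and \eqref{eq:extra} give
\[
N_3(\Delta_hf)\lesssim\n{m_3\Delta_hf_0}_{L^2_{x,v}}+|h|^{s+\sigma}.
\]
Summing in $h$ proves $N_3^s(f)\lesssim1$. The same estimates hold for $f'$.

\textbf{4. The difference estimate.}
Let $g=f-f'$ and $\zeta=\n{f_0-f_0'}_{X^s}+\varrho(g)\lesssim1$. By \eqref{eq:L2diff}, Step 3 and interpolation,
\[
N_2(g)+\Lambda(g)\lesssim\zeta,\qquad N_3^{s/2}(g)\lesssim\zeta^{\frac12}.
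\]
Together with \eqref{eq:extra}, this gives $\Lambda(\Delta_hg)\lesssim\min\{\zeta,|h|^{s+\sigma}\}$. The equation for $\Delta_hg$ is
\begin{align*}
\D\Delta_hg={}&Q^+(f^h+f'^h,\Delta_hg)-\Delta_hg\,A[f'^h]+Q^+(\Delta_hf+\Delta_hf',g)\\
&-\Delta_hf\,A[g]-gA[\Delta_hf']-f^hA[\Delta_hg].
\end{align*}
We discard the second term by its sign and treat the last four as the source in \eqref{eq:energy}. By \eqref{eq:L2} and \eqref{eq:product},
\begin{align*}
N_4(\Delta_hg)\lesssim{}&\n{m_4\Delta_h(f_0-f_0')}_{L^2_{x,v}}+\zeta\big(N_3(\Delta_hf)+N_3(\Delta_hf')\big)\\
&+\zeta^{\frac12}|h|^{s+\sigma}+\min\{\zeta,|h|^{s+\sigma}\}.
\end{align*}
We multiply by $|h|^{-s}$ and take the $\ell^2$ norm in $h$. The result is
\[
N_4^s(g)\lesssim\zeta+\zeta^{\frac12}+\zeta^{\frac\sigma{s+\sigma}}\lesssim\zeta^{\frac\sigma{s+\sigma}}.\qedhere
\]
\end{proof}

\section{Proof of Almost Sure Well-posedness}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:main}}]
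Let $\Omega_T(f_0)$ be the set of good matrices for which $K(f_0)<\infty$ and \eqref{eq:stable} holds for each of the countably many pairs $(f,f^h)$. The last two conditions remove only a null set. Put $b=\theta\ve^{-1}\n{f_0}_{X^s}$. By Proposition \ref{prop:random} and Markov's inequality,
\[
1-\PP(\Omega_T(f_0))\lesssim\min\{1,b+b^2\}\lesssim b.
\]
This is \eqref{eq:prob}. Letting $T\to0$ proves the last sentence of the theorem.

\textbf{Existence.}
Proposition \ref{prop:exist} gives the solution, its density bound, the conservation laws and scattering. By Proposition \ref{prop:sobolev}, $N_3^s(f)<\infty$ on bounded intervals. Duhamel's formula and \eqref{eq:L2} show that $m_4f$ is continuous in $L^2_{x,v}$. The time supremum in $N_3^s$ lies inside the sum over $h$, so the tail of that sum is small uniformly in time. Hence $m_4f$ is continuous in $L^2_vH^s_x$.

\textbf{Uniqueness.}
We adapt the positive-part argument from the spatially homogeneous theory \cite{Lu99}; see also \cite{MW99}. For related inhomogeneous weak--strong results, see \cite{Lio94,HJKLP26}.

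Let $\tilde f$ be an admissible mild solution with the same datum, and set $g=(f-\tilde f)_+$. Since $f$ conserves mass and energy,
\begin{equation}\label{eq:half}
\n{\lra v^2(f-\tilde f)(t)}_{L^1_{x,v}}\le2\n{\lra v^2g(t)}_{L^1_{x,v}}\qquad\text{for almost every }t.
\end{equation}
From $\tilde f\ge f-g\ge0$, we get $Q^+(f,f)-Q^+(\tilde f,\tilde f)\le2Q^+(f,g)$. Therefore
\[
\D g\le2Q^+(f,g)-gA[f]+fA[|f-\tilde f|].
\]
By \eqref{eq:moments} and $g\le f$, each term is integrable against $\lra v^2$ on bounded time intervals. Conservation of mass and energy in a collision gives
\[
\int2Q^+(f,g)\lra v^2dv=\int\big(gA[f]+fA[g]\big)\lra v^2dv.
\]
The terms containing $gA[f]$ cancel. Using \eqref{eq:half}, we arrive at
\[
\n{\lra v^2g(t)}_{L^1_{x,v}}\lesssim\int_0^t\n{\lra v^3f(r)}_{L^\infty_xL^1_v}\n{\lra v^2g(r)}_{L^1_{x,v}}\,dr.
\]
Gronwall's inequality gives $g=0$, and then \eqref{eq:half} gives $\tilde f=f$.

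\textbf{Continuity.}
By \eqref{eq:Xi}, \eqref{eq:K} and Markov's inequality, there is $K=K(s,\ve,E,\eta)$ such that
\[
K(f_0),K(f_0')\le K,\qquad\Xi(f_0,f_0')\le K\n{f_0-f_0'}_{X^s}
\]
outside a set of probability at most $\eta$. Estimate \eqref{eq:stable} and Proposition \ref{prop:sobolev} now give \eqref{eq:holder}, with $\alpha=\sigma/(s+\sigma)$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:endpoint}}]
With $r=|(x,v)|$, take
\[
f_0(x,v)=\frac{1_{\{r<1/2\}}}{r^3\ln(1/r)}.
\]
Then $f_0\in L^2(\R^6)$. For every $B$ and $t$, we have $|((t+B)v,v)|\sim|v|$. Fatou's lemma therefore gives
\[
\lim_{x\to0}\int f_0(x-(t+B)v,v)\,dv=\infty.
\]
Suppose that a mild solution satisfies $\lra vf\in L^1(0,T;L^\infty_xL^1_v)$. Then $\int_0^TA[f]\,dt$ is essentially bounded over characteristics with $|v|\le1$. Dropping the gain term gives $f(t)\ge cS(t)f_0^B$ for some $c>0$. The density of $f$ is then unbounded at every time, a contradiction.
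\end{proof}

\appendix
\section{Collision Estimates}

The standard weak form of the hard-sphere gain term is
\[
\int Q^+(f,g)\varphi\,dv=\iint f(v_1)g(v_2)\frac{|v_1-v_2|}2\int_{\mathbb S^2}\varphi\Big(\frac{v_1+v_2+|v_1-v_2|\omega}2\Big)d\omega\,dv_1\,dv_2.
\]
Equivalently, we have Carleman's representation \cite{Car57},
\begin{equation}\label{eq:carleman}
Q^+(f,g)(v)=2\iint f(v_1)g(v_2)\,\delta\big((v_1-v)\cdot(v_2-v)\big)\,dv_1\,dv_2.
\end{equation}
In particular, $Q^+$ is symmetric, and $|v-v_1|\le|v_1-v_2|$ on the domain of integration. The gain of integrability by $Q^+$ is classical; see \cite{Car57,Lio94,HJKL24}. We prove the forms used above.

\begin{lemma}
Let $f,g\ge0$ and $\frac32<a\le2$. If each of $f,g$ is supported in a cube of side $\ell$, then
\begin{equation}\label{eq:Linfty}
\n{Q^+(f,g)}_{L^\infty}\lesssim\ell^{4-\frac6a}\n f_{L^a}\n g_{L^a}.
\end{equation}
If each is supported in a unit cube, then for almost every $v$,
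\begin{equation}\label{eq:local}
Q^+(f,g)(v)\lesssim\n{f(v_1)g(v_2)1_{\{|v-v_1|\le6|v_1-v_2|\}}}_{L^a_{v_1,v_2}}.
\end{equation}
The constants do not depend on the positions of the cubes. Without support assumptions, for every $\beta>0$,
\begin{equation}\label{eq:L2}
\n{e^{\beta|v|^2}Q^+(f,g)}_{L^2}\lesssim_\beta\n{e^{\beta|v|^2}f}_{L^1}\n{e^{\beta|v|^2}g}_{L^2}.
\end{equation}
\end{lemma}

\begin{proof}
\textbf{1. Proof of \eqref{eq:Linfty}.}
Replace $\delta$ in \eqref{eq:carleman} by a Gaussian approximate identity. By Fourier inversion, the result is at most $C\int_\R|I(\lambda)|\,d\lambda$, where
\[
I(\lambda)=\iint f(v+y_1)g(v+y_2)e^{i\lambda y_1\cdot y_2}\,dy_1\,dy_2.
\]
The H\"older and Hausdorff--Young inequalities give
\[
|I(\lambda)|\lesssim\min\{\ell^{6/a'},|\lambda|^{-3/a'}\}\n f_{L^a}\n g_{L^a}.
\]
Since $a'<3$, the minimum has integral $O(\ell^{6/a'-2})=O(\ell^{4-6/a})$. We remove the approximation by testing against nonnegative continuous functions and using Fatou's lemma.

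\textbf{2. Proof of \eqref{eq:local}.}
For dyadic $\ell$, cover the part of the support where $\ell\le|v_1-v_2|<2\ell$ by products $c_1\times c_2$ of grid cubes of side $\ell/8$ that meet it. On each product, $\frac\ell2\le|v_1-v_2|\le\frac{5\ell}2$. For given $v$ and $\ell$, only $O(1)$ of the functions $Q^+(f1_{c_1},g1_{c_2})$ are nonzero at $v$. On the corresponding products,
\[
|v-v_1|\le3\ell\le6|v_1-v_2|.
\]
By \eqref{eq:Linfty}, each contributes at most $C\min\{\ell,1\}^{4-6/a}$ times the right side of \eqref{eq:local}. Only $O(1)$ values $\ell\ge1$ occur, so the sum over $\ell$ is bounded.

\textbf{3. Proof of \eqref{eq:L2}.}
Suppose first that $g$ is supported in a unit cube. For fixed $v_1$, write $v=v_1+r\omega$. The $v_2$ integral in \eqref{eq:carleman} equals $r^{-1}$ times the integral of $g$ over the plane $(v_2-v_1)\cdot\omega=r$. Its squared $L^2_v$ norm is
\[
\int_{\mathbb S^2}\int_0^\infty\Big|\int_{\{(v_2-v_1)\cdot\omega=r\}}g\Big|^2dr\,d\omega\lesssim\n g_{L^2}^2.
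\]
Minkowski's inequality gives $\n{Q^+(f,g)}_{L^2}\lesssim\n f_{L^1}\n g_{L^2}$. In general, we split $e^{\beta|v|^2}f$ and $e^{\beta|v|^2}g$ into pieces $f_{n_1},g_{n_2}$ on unit cubes indexed by $\mathbb Z^3$. As in \eqref{eq:conv}, on the cube with index $n$,
\[
e^{\beta|v|^2}Q^+(f,g)\lesssim_\beta\sum_{n_1,n_2}e^{-\frac\beta2|n_1+n_2-n|^2}Q^+(f_{n_1},g_{n_2}).
\]
Young's inequality on $\mathbb Z^3$ completes the proof.
\end{proof}

\end{document}
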